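\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\W{{\mathbb W}}
\def\D{{\mathbb D}}
\def\RR{{\mathfrak R}}
\def\BB{{\mathfrak B}}
\def\g{{\mathfrak g}}
\def\s{{\mathfrak s}}
\def\Oc{{\mathcal O}}
\def\ba{{\mathbf a}}
\def\ST{{\mathbf S}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Perm{\mathrm{Perm}}
\def\Prym{\mathrm{Prym}}
\def\GL{\mathrm{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Superelliptic Prym varieties]{Which superelliptic Prym varieties are isomorphic to jacobians?}
\author{Claude}
\date{Autonomous unpublished manuscript}

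\begin{abstract}
Let $f(x)=x\,u(x^2)$ be a polynomial of degree $2m+1\ge 7$ without repeated roots, $p$ an odd prime, and $P$ the Prym variety of the involution $(x,y)\mapsto(-x,-y)$ of the curve $y^p=f(x)$. Suppose that the Galois group of $u$ is primitive and not cyclic, and that the ratio of some two roots of $u$ is not a square in its splitting field. We prove that $\End(P)=\Z[\zeta_p]$, and that $P$ is isomorphic to a jacobian (ignoring polarizations) if and only if $m=3$ and $p\le 5$. Only the pair $(p,m)=(5,4)$ needs a stronger hypothesis. We also treat prime power exponents, powers of $P$ and the Hodge group. Previously the endomorphism ring and the non-isomorphism were known for $m\equiv -1 \bmod 2p$ and much larger Galois groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $q>1$ a power of $p$. We put $\zeta_d=\exp(2\pi\mathbf{i}/d)$ and fix a subfield $K\subset\C$ containing $\zeta_q$, with algebraic closure $\bar K\subset\C$ and absolute Galois group $\Gal(K)$. Let
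$$f(x)=x\,u(x^2)\in K[x]$$
be an odd polynomial of degree $n=2m+1\ge 3$ without repeated roots. Its set of roots is $\RR_f=\{0,\pm\beta_1,\dots,\pm\beta_m\}$, and the roots of $u$ are $\alpha_i=\beta_i^2$.

The smooth projective model $C=C_{f,q}$ of $y^q=f(x)$ has commuting automorphisms
$$\delta:(x,y)\mapsto(x,\zeta_qy),\qquad \delta_2:(x,y)\mapsto(-x,-y).$$
We use the same letters for the automorphisms that they induce on the jacobian $J(C)$ and on its stable abelian subvarieties. The Prym variety (prymian) of the double cover $C\to\tilde C:=C/\delta_2$ is
$$P=\Prym(C_{f,q})=(1-\delta_2)J(C).$$
It is defined over $K$, has dimension $m(q-1)/2$, and is $\delta$-stable. If $p\nmid n$ then $\delta_2$ has two fixed points, and the polarization induced on $P$ is twice a principal polarization $\Xi$ \cite{Mumford}.

By a jacobian we mean the jacobian of a smooth irreducible projective curve, and a product of jacobians may have a single factor. Endomorphisms and isomorphisms are taken over $\C$. Isomorphisms are not required to respect polarizations unless we say so.

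The Galois group $\Gal(f)$ of $f$ over $K$ consists of signed permutations of the $\beta_i$, and it maps onto $\Gal(u)\subset\ST_m$. We write $E_m\cong\{\pm1\}^m$ for the group of all sign changes and $E_m^0$ for the subgroup of those that change an even number of signs. Then $\W(\D_m)=E_m^0\rtimes\ST_m$ is the Weyl group of type $\D_m$. Let $V_f^-$ be the $m$-dimensional $\Gal(K)$-module of odd functions $\RR_f\to\F_p$.

Zarhin \cite[Th. 1.1]{ZarhinPrym} studied $P$ when $q=p$ and $m=pr-1$ with $r\ge2$; the case $p=3$ goes back to \cite{ZarhinI}. He showed that $(P,\Xi)$ is not a polarized jacobian. When $r$ is even and $\Gal(f)=\W(\D_m)$, he proved that $\End(P)=\Z[\zeta_p]$ and that $P$ is not isomorphic to a product of jacobians. In \cite[Th. 3.5]{ZarhinPrym} the statement about $\End(P)$ is extended to the groups $E_m^0\rtimes\mathcal G$, where $\mathcal G$ is doubly transitive and has no proper normal subgroup of index dividing $m$.

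Our aim is to remove the conditions on $m$ and to ask much less of the Galois group. Let $F$ be the splitting field of $u$ over $K$, and let $\nu(f)$ be the order of the subgroup of $F^*/F^{*2}$ generated by the ratios $\alpha_i/\alpha_j$. It is a power of $2$. We consider the following condition.
\begin{itemize}
\item[(H)] $m\ge3$, the permutation group $\Gal(u)$ is primitive and not cyclic, and $\nu(f)>1$.
\end{itemize}
The main result is as follows.

\begin{thm}\label{main}
Suppose that {\rm(H)} holds. If $(p,m)=(5,4)$, suppose also that $\Gal(f)\supset\W(\D_4)$.
\begin{itemize}
\item[(i)] For every power $q>1$ of $p$:
\begin{itemize}
\item[(a)] $\End(P)=\Z[\delta]\cong\Z[x]/(1+x+\dots+x^{q-1})$.
\item[(b)] No power $P^r$ $(r\ge1)$ is isomorphic to a product of jacobians, except possibly when $\nu(f)=m+1$ and $p$ divides $m(4m+3)$.
\end{itemize}
\item[(ii)] Let $q=p$, so that $\End(P)\cong\Z[\zeta_p]$ and $P$ is absolutely simple.
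\begin{itemize}
\item[(a)] $P$ is isomorphic to a jacobian if and only if $m=3$ and $p\in\{3,5\}$.
\item[(b)] Assume that $(p,m)\ne(5,4)$, and that $p\nmid m$ or $\Gal(f)\supset E_m^0$. Then the Hodge group of $P$ is the full unitary group, i.e., the centralizer of $\delta$ in $\mathrm{Sp}(H_1(P,\Q))$. All Hodge classes on the powers of $P$ are polynomials in divisor classes. If $K$ is finitely generated, then the Mumford--Tate conjecture holds for $P$ and the Tate conjecture holds for all its powers.
\end{itemize}
\end{itemize}
\end{thm}

\begin{cor}\label{weyl}
Suppose that either $m\ge4$ and $\Gal(f)\supset\W(\D_m)$, or $m\ge5$, $K=\Q(\zeta_q)$ and $f(x)=x^{2m+1}-x^3-x$. Then $\End(P)=\Z[\delta]$, and no power of $P$ is isomorphic to a product of jacobians. If $q=p$ and $(p,m)\ne(5,4)$, the conclusions of Theorem \ref{main}(ii)(b) hold too.
\end{cor}

The next theorem does not use (H).

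\begin{thm}\label{free}
Let $q=p$ and $m\ge1$.
\begin{itemize}
\item[(i)] Suppose that $p\nmid n$ and $\dim(P)\ge4$. If $(P,\Xi)$ is a polarized jacobian, then $(p,m)=(5,3)$. If $(p,m)=(5,3)$, then $(P,\Xi)$ is a product of polarized jacobians.
\item[(ii)] If $P$ is absolutely simple and $p\nmid m(2m+1)(2m+3)(4m+3)$, then no power of $P$ is isomorphic to a product of jacobians.
\item[(iii)] If $m$ is odd, $p\nmid m$ and $V_f^-$ is irreducible, then $P$ is absolutely simple.
\end{itemize}
\end{thm}

If $m=pr-1$ with $r$ even, the numerical conditions in (ii) and (iii) hold. So in the range of \cite{ZarhinPrym} the irreducibility of $V_f^-$ already implies that $P$ is not isomorphic to a product of jacobians.

\begin{rem}\label{sharp}
The examples in Section \ref{appen} show that the most natural strengthenings of Theorem \ref{main} are false. Part (i)(a) fails for $m=2$. It also fails if ``primitive'' is replaced by ``transitive'', or if the condition $\nu(f)>1$ is dropped, even when $\Gal(u)=\ST_m$. Without any Galois hypothesis, $P$ can be isomorphic to a product of jacobians for $(p,m)=(3,5)$. Under (H), it can be {\sl isogenous} to a jacobian for $(p,m)=(3,7)$.

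The exception in (i)(b) requires $m+1$ to be a power of $2$, and it does occur for $m=3$. For larger $m$ we do not know whether it occurs with $r>1$ or $q>p$. We prove nothing about isogenies to jacobians when $\Gal(f)\supset\W(\D_m)$.
\end{rem}

\begin{rem}
The overall strategy is Zarhin's: one combines the Galois action on $\delta$-invariant points with the multiplicities of $\delta$ on differentials, and looks at Galois-stable subalgebras \cite{ZarhinPrym,ZarhinKumar,ZarhinCS}. The comparison of these multiplicities with those of jacobians comes from \cite{ZarhinAB}. The use of Bernoulli numbers for such comparisons goes back to \cite{KoblitzRohrlich}. Hodge groups of superelliptic jacobians were studied in \cite{XZ1,XZ2}, and our treatment of Hodge--Tate operators follows \cite{SerreHT,Pink}. Theorem \ref{free}(i) is deduced from Shokurov's criterion \cite{Shokurov}.

Outside the range of \cite{ZarhinPrym} two difficulties appear. First, the multiplicities need not be coprime or distinct. We deal with this by lifting the sign changes in $\Gal(f)$ to the Tate module. Second, for up to four classes of $m$ modulo $p$ the multiplicities of $P$ are exactly those of a jacobian. There we use the Galois action on the branch points of the putative curve, the type of the polarization, and the determinant of the hermitian lattice $H_1(P,\Z)$.
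\end{rem}

Section \ref{group} contains the group theory. Endomorphism rings are computed in Section \ref{geom}, prymians are compared with jacobians in Section \ref{jac}, and Hodge groups are treated in Section \ref{hodge}. The Appendix (Section \ref{appen}) deals with explicit polynomials and counterexamples.

\section{Galois groups of odd polynomials and monomial modules}\label{group}

In this section we assume (H).

\begin{sect}\label{signs}
{\bf Sign characters}. Put $G=\Gal(f)$ and $N=G\cap E_m=\Gal(K(\RR_f)/F)$. Define characters $\chi_i:N\to\{\pm1\}$ by $\chi_i(\sigma)=\sigma(\beta_i)/\beta_i$. The group $G$ acts faithfully on $V_f^-$, and the restriction of $V_f^-$ to $N$ is $\chi_1\oplus\dots\oplus\chi_m$. By Kummer theory, $\nu(f)$ is the order of the group generated by the products $\chi_i\chi_j$.

Conjugation by $G$ permutes the $\chi_i$ in the same way as $G$ permutes the $\alpha_i$. Since $\nu(f)>1$, the $\chi_i$ are not all equal. By primitivity they are {\sl pairwise distinct}. Being conjugate, they are also nontrivial. So $G$ acts on the $m$-element set
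$$X=\{\chi_1,\dots,\chi_m\}$$
through the primitive group $\Gal(u)$. This action is not regular, because a regular primitive group has prime order.

Let $\Gamma\to G$ be a continuous surjection of profinite groups with pro-$p$ kernel. A Sylow $2$-subgroup of the preimage of $N$ maps isomorphically onto $N$, and we identify it with $N$. By the Frattini argument, its normalizer $H\subset\Gamma$ maps onto $G$. We call $(N,H)$ a {\sl lift} to $\Gamma$.
\end{sect}

\begin{lem}\label{subalg}
Let $(N,H)$ be a lift, and let $W$ be a representation of $H$ over $\C_p$ whose restriction to $N$ is $\chi_1\oplus\dots\oplus\chi_m$. Let $S\subset\End(W)$ be a semisimple subalgebra containing $1$ and normalized by $H$. Then one of the following holds.
\begin{itemize}
\item[(1)] $S=\C_p$.
\item[(2)] $S=\End(W)$.
\item[(3)] $S\cong\C_p^m$, and $H$ permutes its minimal idempotents primitively but not regularly.
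\item[(4)] $m$ is a power of $4$, and $S$ is a matrix algebra of size $\sqrt m$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a basis of $W$ consisting of eigenvectors of $N$. Write $S=\bigoplus_\chi S_\chi$, where $N$ acts on $S_\chi$ by conjugation through $\chi$. The trace form $\mathrm{tr}_W(ab)$ is nondegenerate on $S$. It is also nondegenerate on each $S_\chi$, since $\chi^2=1$.

The algebra $S_1$ consists of diagonal matrices, so it corresponds to an $H$-invariant partition of $X$. Hence it is either the whole diagonal algebra or $\C_p$.

In the first case $S$ is spanned by matrix units $e_{ij}$. The relation $e_{ij}\in S$ is reflexive, transitive and $H$-invariant, and it is symmetric because the trace form is nondegenerate. Primitivity gives (2) or (3).

Let $S_1=\C_p$. If $0\ne a\in S_\chi$, there is $b\in S_\chi$ such that $ab$ is a nonzero scalar. So $a$ is invertible, $S_\chi=\C_pa$, and $\chi X=X$. It follows that $Y=\{\chi\mid S_\chi\ne0\}$ is an $H$-stable group acting freely on $X$. Its orbits form an invariant partition, so $\dim(S)=\#Y$ is $1$ or $m$.

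Suppose that $\dim(S)=m$; then $m$ is a power of $2$. The preceding argument applies to each $H$-stable semisimple subalgebra of $S$ containing $1$, and shows that it is $\C_p$ or $S$. If the center of $S$ is $\C_p$, we get (4). Otherwise $S$ is commutative, and $H$ permutes its minimal idempotents primitively. The action is not regular, since $m\ge4$ is not prime.
\end{proof}

\begin{lem}\label{perm}
Let $\BB$ be a finite $\Gal(K)$-set, $\eta:\Gal(K)\to\{\pm1\}$ a continuous character, and $t\ge1$. Suppose that $\F_p^{\BB}$ and $\F_p^2\oplus(V_f^-\otimes\eta)^t$ have the same composition factors, where $\F_p^2$ is a trivial module. Then $\nu(f)=m+1$, and some orbit in $\BB$ has at least $m+1$ elements.
\end{lem}

\begin{proof}
Replacing $u(x)$ by $u(cx)$, with $c\in K^*$, twists $V_f^-$ by the character of $K(\sqrt c)$. It changes neither $\Gal(u)$ nor $\nu(f)$. So we may assume that $\eta=1$.

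Let $\Gamma$ be the image of $\Gal(K)$ in $G\times\Perm(\BB)$. The kernel of $\Gamma\to G$ acts faithfully and unipotently on $\F_p^\BB$, so it is a $p$-group. Take a lift $(N,H)$ to $\Gamma$. As an $N$-module, $\F_p^\BB$ is the sum of two trivial characters and of $t$ copies of each $\chi_i$. Therefore $N$ has exactly two orbits in $\BB$.

The permutation module of each orbit is the sum of all characters in a subgroup of the dual group of $N$. Call these subgroups $Y_1$ and $Y_2$; the pair is $H$-stable. We see that $t\le2$. If $t=2$, then $Y_1=Y_2=X\cup\{1\}$. If $t=1$, then $X$ is the disjoint union of $Y_1\setminus\{1\}$ and $Y_2\setminus\{1\}$, and by primitivity one of these sets is empty.

In both cases $X\cup\{1\}$ is a group, and an orbit of $N$ has $m+1$ elements. Since $m\ge3$, this group is generated by the products $\chi_i\chi_j$.
\end{proof}

\section{Cyclic covers, prymians and their endomorphisms}\label{geom}

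\begin{sect}\label{diff}
{\bf Differentials}. The space $\Omega^1(C)$ of differentials of the first kind has the basis
$$x^{k-1}dx/y^j,\qquad 0<j<q,\quad k\ge1,\quad kq<nj$$
(see \cite{Towse}). On such a form $\delta^*$ acts by $\zeta_q^{-j}$ and $\delta_2^*$ by $(-1)^{k+j}$. The space $\Omega^1(P)$ is identified with the span of the forms with $k+j$ odd.

Let $d>1$ be a divisor of $q$, let $\Phi_d$ be the cyclotomic polynomial, and let $A_d\subset P$ be the identity component of the kernel of $\Phi_d(\delta)$. Then $P$ is isogenous over $K$ to $\prod_dA_d$, and $\Z[\zeta_d]$ acts on $A_d$ by $\zeta_d\mapsto\delta$. For $0<j<d$ with $p\nmid j$, the multiplicity of $\zeta_d^{-j}$ in $\Omega^1(A_d)$ is
$$\ba_d(j)=\#\{k\ge1\mid kd<nj,\ k+j\text{ is odd}\}.$$
We view $\ba_d$ as a function on $(\Z/d\Z)^*$. If $k+j$ is odd then $kd\ne nj$, so the substitution $k\mapsto n-k$ gives
\begin{equation}\label{sym}
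\ba_d(j)+\ba_d(d-j)=m.
\end{equation}
Thus $H_1(A_d,\Z)$ has rank $m$ over $\Z[\zeta_d]$. Writing $\{\cdot\}$ for the fractional part, we have
\begin{equation}\label{odd}
\ba_d(j)=\Big[\frac{nj}{2d}\Big]=\frac{mj}{d}+\frac{j}{2d}-\Big\{\frac{nj}{2d}\Big\}\qquad\text{for odd }j.
\end{equation}
Together with \eqref{sym}, this shows that for all $j$
\begin{equation}\label{near}
|\ba_d(j)-mj/d|<1.
\end{equation}

Define an odd function $\psi$ on $\Z/d\Z$ by $\psi(0)=0$ and $\psi(j)=\{j/d\}-1/2$ for $j\ne0$. For every odd integer $i$ we have $\{i/2d\}-1/2=\psi(i)-\psi(i/2)$, where $i/2$ is computed in $\Z/d\Z$. Hence
\begin{equation}\label{psi}
\ba_d(j)-m/2=(m+1)\psi(j)-\psi(j/2)-\psi(nj)+\psi(nj/2).
\end{equation}
Indeed, this follows from \eqref{odd} for odd $j$, and both sides change sign under $j\mapsto d-j$.
\end{sect}

\begin{lem}\label{mult}
Let $e_d$ be the greatest common divisor of the values of $\ba_d$.
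\begin{itemize}
\item[(i)] For every odd primitive character $\chi$ modulo $d$ we have $\sum_j\ba_d(j)\bar\chi(j)\ne0$. If $\ba_d(sj)=\ba_d(j)$ for all $j$, then $s\equiv1 \bmod d$.
\item[(ii)] If $m\ge3$, then $0<\ba_d(j)<m$ for some $j$.
\item[(iii)] If $d\nmid m$, then $e_d\le2$.
\item[(iv)] If $m=4$ and $d\ne5$, then $e_d=1$. If $m=10$, then $\ba_p$ takes a value in $\{1,2,3\}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Since $\chi$ is primitive, $\sum_j\psi(cj)\bar\chi(j)=\chi(c)B_{1,\bar\chi}$ for every integer $c$. The generalized Bernoulli number $B_{1,\bar\chi}$ is nonzero because $\chi$ is odd. By \eqref{psi}, our sum equals
$$B_{1,\bar\chi}\cdot\big(m+(1-\bar\chi(2))(1-\chi(n))\big).$$
Each of the numbers $1-\bar\chi(2)$ and $1-\chi(n)$ is zero or has positive real part. So their product is not a negative real number, and the sum is nonzero. For the second assertion take a faithful character of the cyclic group $(\Z/d\Z)^*$; it is odd and primitive.

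(ii) Apply \eqref{near} to $j=(d-1)/2$.

(iii) Suppose that $e_d\ge3$. By \eqref{near}, $\ba_d(i+j)=\ba_d(i)+\ba_d(j)$ whenever $i$, $j$ and $i+j<d$ are positive and prime to $p$. Using $i=1,2$, we get $\ba_d(j)=j\,\ba_d(1)$ by induction. Then \eqref{sym} gives $m=d\,\ba_d(1)$.

(iv) Let $m=4$. Then $\ba_3(1)=1$, and $\ba_d(2)=1$ for $7\le d\le17$. If $d\ge19$, the interval $(2d/9,4d/9)$ contains two consecutive odd integers. One of them is prime to $p$, and $\ba_d$ equals $1$ there. For $m=10$ apply \eqref{odd} to an odd $j$ in $(2p/21,8p/21)$. One can take $j=1$ if $p\le7$, and otherwise the interval has length greater than $2$.
\end{proof}

\begin{lem}\label{central}
If $A_d$ has no $\delta$-stable abelian subvarieties other than $0$ and $A_d$, then $\delta$ is central in $\End^0(A_d)$ and $A_d$ is simple.
\end{lem}

\begin{proof}
The algebra $\End^0(A_d)=\End(A_d)\otimes\Q$ is a module over $\Q(\zeta_d)\otimes_\Q\Q(\zeta_d)$. So it is the direct sum of the subspaces $\{\phi\mid\phi\delta=\delta^s\phi\}$, where $s\in(\Z/d\Z)^*$. A nonzero endomorphism in such a subspace has $\delta$-stable image, so it is an isogeny. Then $\delta$ and $\delta^s$ have the same multiplicities on $\Omega^1(A_d)$, and $s=1$ by Lemma \ref{mult}(i). Thus $\delta$ is central. Every abelian subvariety is the image of an endomorphism, and is therefore $\delta$-stable.
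\end{proof}

The following lemma extends \cite[Th. 1.1(ii)(a)]{ZarhinPrym}; compare \cite[Sect. 6]{PS}.

\begin{lem}\label{torsion}
The Galois module $P[p]^\delta$ is isomorphic to $V_f^-$. For every $d$ it coincides with $A_d^\delta$.
\end{lem}

\begin{proof}
For $\beta\in\RR_f$ put $Q_\beta=(\beta,0)\in C$. Let $\mathcal V$ be the group of classes of the divisors $\sum_\beta z(\beta)Q_\beta$, where $z:\RR_f\to\Z$ is odd. Such a divisor is principal if $q$ divides $z$. Conversely, if it is principal, then it is the divisor of an eigenfunction $y^jg(x)$ of $\delta$. The order at $Q_0$ shows that $q\mid j$, and then $q\mid z$. So $\mathcal V[p]\cong V_f^-$.

Let $c\in P[p]^\delta$. By Hilbert's Theorem 90, $c$ is the class of a $\delta$-invariant divisor $Z$. This divisor is an integral combination of the $Q_\beta$, of fibers of $x:C\to\P^1$, and of the reduced fiber over $\infty$. The last one is $\delta_2$-invariant, so $2c=[Z-\delta_2Z]$ lies in $\mathcal V$. Since $\Phi_d(1)=p$, we obtain
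$$A_d^\delta\subset P[p]^\delta\subset\mathcal V[p].$$
Both outer groups have order $p^m$.
\end{proof}

\begin{sect}\label{tate}
{\bf Tate modules}. Assume (H) and fix $d$. Put $E=\Q(\zeta_d)$, $\Oc=\Z[\zeta_d]$ and $\lambda=(1-\zeta_d)\Oc$. The Tate module $T=T_p(A_d)$ is free of rank $m$ over the completion $\Oc_\lambda$, and $T/\lambda T\cong V_f^-$ by Lemma \ref{torsion}. So the image $\Gamma$ of $\Gal(K)$ in $\Aut(T)$ maps onto $G$ with pro-$p$ kernel.

Let $(N,H)$ be a lift to $\Gamma$. Since $p$ is odd, $N$ acts on $T$ through $\chi_1\oplus\dots\oplus\chi_m$. Hence Lemma \ref{subalg} applies to $W=T\otimes_{\Oc_\lambda}\C_p$.
\end{sect}

\begin{proof}[Proof of Theorem \ref{main}(i)(a)]
Let $R$ be the centralizer of $E$ in $\End^0(A_d)$; it is a semisimple $E$-algebra. Since $\lambda$ is the only prime over $p$, the algebra $S=R\otimes_E\C_p$ embeds in $\End(W)$. The group $\Gamma$ normalizes $R$, acting on it by the Galois action on endomorphisms. Let us exclude cases (2)--(4) of Lemma \ref{subalg}.

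If $R$ is central simple over $E$ of dimension $e^2$, then each eigenspace of $\delta^*$ in $\Omega^1(A_d)$ is a module over a complex matrix algebra of size $e$. So $e\mid e_d$. In case (2) this contradicts Lemma \ref{mult}(ii).

In case (4) we have $d\nmid m$, so Lemma \ref{mult}(iii),(iv) leaves only $m=4$, $d=5$. Then $G\supset\W(\D_4)$ contains a reflection. It lifts to an involution in $\Gamma$ with eigenvalues $1,1,1,-1$ on $W$. An operator that normalizes $S$ is a tensor product of two operators on planes. Its eigenvalues therefore split into two pairs with equal products, which is a contradiction.

In case (3), $R$ is a product of fields, and $H$ acts primitively but not regularly on the $m$ homomorphisms of $E$-algebras $R\to\C_p$. The algebra $R$ is not a field, since the automorphisms of a field act freely on its embeddings. So primitivity forces $R=E^m$, with the factors permuted transitively. Then $A_d$ is isogenous, compatibly with $\delta$, to a product of $m$ abelian subvarieties that are conjugate under $\Gal(K)$. These have the same multiplicities, because $\zeta_d\in K$. Thus $m\mid e_d$, again contradicting Lemma \ref{mult}(ii).

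So $R=E$. A $\delta$-stable abelian subvariety of $A_d$ has a $\delta$-stable complement and gives an idempotent in $R$. Hence Lemma \ref{central} applies, and $\End^0(A_d)=E$. The $A_d$ are simple of different dimensions, so $\End^0(P)=\Q[\delta]$.

The order $\Z[\delta]$ is maximal away from $p$. By Lemma \ref{torsion}, the cokernel of $\delta-1$ on $P[p]$ has dimension $m$. So $T_p(P)$ is generated by $m$ elements over the local ring $\Z_p[\delta]$, and it is free by comparison of ranks. Therefore an element of $\Q[\delta]$ that preserves $T_p(P)$ lies in $\Z_p[\delta]$. This proves that $\End(P)=\Z[\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}(iii)]
Let $B\subset P$ be a minimal nonzero $\delta$-stable abelian subvariety. The sum $B'$ of its Galois conjugates is defined over $K$, and $(B')^\delta$ is a nonzero submodule of $V_f^-$. By irreducibility $(B')^\delta=P^\delta$, so $B'=P$. Hence $P$ is isogenous, compatibly with $\delta$, to a product of $s$ conjugates of $B$, and $s\mid e_p$. But $e_p\le2$, and $e_p$ divides the odd number $m$. So $s=1$, and Lemma \ref{central} applies.
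\end{proof}

\section{Prymians and jacobians}\label{jac}

\begin{sect}\label{exp}
{\bf Exponents of cyclic covers}. Let $\tau$ be an automorphism of order $p$ of a curve $D$, with $D/\tau\cong\P^1$. Then $D$ has an equation $y^p=\prod_{i=1}^s(x-\gamma_i)^{c_i}$, unramified over $\infty$, with $\tau^*y=\zeta_py$. We call the residues $c_i\in\F_p^*$ the {\sl exponents}. They are indexed by the set $\BB$ of fixed points of $\tau$, and $c_i$ is determined by the action of $\tau$ on the tangent line at the corresponding point. We write $1^k$ for $k$ exponents equal to $1$.

The rank of $H_1(D,\Z)$ over $\Z[\zeta_p]$ is $s-2$. By the Chevalley--Weil formula, the multiplicity of $\zeta_p^{-j}$ in $\Omega^1(D)$ is
\begin{equation}\label{CW}
\sum_i\{c_ij/p\}-1=\frac{s-2}{2}+\sum_i\psi(c_ij).
\end{equation}
Taking divisor classes identifies $J(D)^\tau$ with the quotient of the sum-zero hyperplane in $\F_p^\BB$ by the line spanned by $(c_i)$ \cite[Sect. 6]{PS}.

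We shall use Torelli's theorem in the following form \cite{SerreT}. If $D$ has genus at least $2$, then every automorphism of the polarized jacobian is induced, up to sign, by an automorphism of $D$. Taking squares, we see that an automorphism of odd order is induced by a unique automorphism of $D$. Moreover, if a principally polarized abelian variety $J$ over $K$ becomes the polarized jacobian of $D$ over $\bar K$, then $D$ has a model over $K$ whose jacobian is the twist of $J$ by a character $\eta:\Gal(K)\to\{\pm1\}$.
\end{sect}

\begin{lem}\label{types}
Let $\tau$ be an automorphism of order $p$ of a curve $D$. Suppose that $(J(D),\tau)$ is equivariantly isogenous to $(A_p^t,\delta)$, where $t\ge1$. Then $D/\tau\cong\P^1$, and one of the following holds.
\begin{itemize}
\item[(1)] $p\mid m$, and the exponents are $(1^{tm},c,-c)$ for some $c$.
\item[(2)] $p\mid 2m+1$, $t=1$, and the exponents are $(1^{m+1},-1/2)$.
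\item[(3)] $p\mid 2m+3$, $p>3$, $t=1$, and the exponents are $(1^m,-1/2,2)$.
\item[(4)] $p\mid 4m+3$, $p>3$, $t=1$, and the exponents are $(1^{m+1},-1/4)$.
\end{itemize}
\end{lem}

\begin{proof}
There are no nonzero invariant differentials, so $D/\tau\cong\P^1$. The number of exponents is $tm+2$.

Let $[c]$ denote the function $j\mapsto\psi(cj)$ on $\F_p^*$, so that $[-c]=-[c]$ and $[0]=0$. The functions $[1],\dots,[(p-1)/2]$ are linearly independent, because $B_{1,\chi}\ne0$ for all odd $\chi$. Let $\|\cdot\|$ be the sum of the absolute values of the coordinates in this basis. Comparing \eqref{psi} with \eqref{CW}, we get
$$\sum_i[c_i]=tb,\qquad b=(m+1)[1]+[-1/2]+[-n]+[n/2].$$
Hence $t\|b\|\le tm+2$.

If $n\not\equiv1,0,-2,-1/2 \bmod p$, then the residues $1,-1/2,-n,n/2$ are nonzero and no two of them are opposite. So $\|b\|=m+4$, which is impossible. If $n\equiv1$, then $b=m[1]$ and we get (1). For $p=3$ this includes $n\equiv-2$ and $n\equiv-1/2$. In the remaining cases $n\equiv0,-2,-1/2$, the function $b$ is respectively
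$$(m+1)[1]+[-1/2],\qquad m[1]+[-1/2]+[2],\qquad (m+1)[1]+[-1/4].$$
Here $\|b\|=m+2$. So $t=1$, and the exponents are as stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}(ii)]
By Lemma \ref{central}, $\delta$ is central in $\End^0(P^r)$. Suppose that $P^r$ is isomorphic to a product of jacobians. Each factor $J(D)$ is then $\delta$-stable and equivariantly isogenous to a power of $P$. Every Rosati involution acts on the center of $\End^0(J(D))$ as complex conjugation, so it sends $\delta$ to $\delta^{-1}$. Thus $\delta$ preserves the canonical polarization of $J(D)$. Our assumption on $p$ excludes $(p,m)=(3,1)$, so $D$ has genus at least $2$, and $\delta$ comes from an automorphism of $D$. This contradicts Lemma \ref{types}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}(i)]
The curve $\tilde C$ has genus $g=m(p-1)/2\ge4$. In the coordinates $z=x^2$ and $w=y/x$ it is given by
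$$w^p=u(z)\,z^{(1-p)/2}.$$
The fixed points of $\delta$ on $\tilde C$ are the points $Q_1,\dots,Q_m$ over the $\alpha_i$ and the points $a,b$ over $z=0,\infty$. Their exponents are
\begin{equation}\label{tildeC}
(1^m,\ 1/2,\ -n/2).
\end{equation}

Let $\Delta$ be the irreducible nodal curve obtained by gluing $a$ to $b$. Gluing their preimages in $C$ gives a double cover of $\Delta$ of Beauville's type, whose Prym variety is $(P,\Xi)$. We use Shokurov's criterion \cite[Main Theorem]{Shokurov}; see also \cite[Sect. 7]{Prokhorov}. If $\Delta$ has a finite map of degree $3$ to $\P^1$, then $(P,\Xi)$ is a product of polarized jacobians. Conversely, if $(P,\Xi)$ is such a product, then either $\Delta$ has a finite map of degree $2$ or $3$ to $\P^1$, or it is obtained by gluing two points of a hyperelliptic curve, or it is a plane quintic.

If $(p,m)=(5,3)$, then $w$ has polar divisor $2a+b$. It defines a map $\Delta\to\P^1$ of degree $3$, which proves the second assertion.

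Now let $(P,\Xi)$ be a polarized jacobian. If $\Delta$ is a plane quintic, then $g=5$ and $(p,m)$ is $(3,5)$ or $(11,1)$. Since $\delta$ preserves $\Xi$, both are excluded by Lemma \ref{types}. So either $\tilde C$ has a function $\varphi$ of degree $2$, or it is not hyperelliptic and has a function $\varphi$ of degree $3$ with $\varphi(a)=\varphi(b)$.

There are at most two such pencils and $\delta$ has odd order, so we may assume that $\varphi$ is an eigenfunction of $\delta$. If it were invariant, we would have $p=\deg(\varphi)=3$, and $\varphi$ would be a fractional linear function of $z$ and would separate $a$ from $b$. So $\varphi\in w^k\C(z)$ with $p\nmid k$. Its orders at $Q_i$, $a$, $b$ are congruent modulo $p$ to $k$, $k/2$, $-nk/2$. In particular, all these points are zeros or poles.

Let $\deg(\varphi)=2$. Then $m\le2$. If $m=2$, all four orders are $\pm1$, so $k/2\equiv\pm k$ and $p=3$. If $m=1$, two of the three orders are equal, so $p=5$. In both cases $g=2$, which was excluded.

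Let $\deg(\varphi)=3$. We may assume that $a$ and $b$ are poles. The third pole is fixed by $\delta$. It is not one of the $Q_i$, since $k\not\equiv k/2$. So the polar divisor is $2a+b$ or $a+2b$. The divisor of zeros is $\delta$-invariant and contains all the $Q_i$, with congruent multiplicities. Hence it equals $(3/m)\sum_i Q_i$. Thus $m\in\{1,3\}$ and $3/m\equiv k\equiv-2$ or $-4$. This gives $(p,m)=(5,1),(7,1),(3,3),(5,3)$, and only the last pair has $g\ge4$.
\end{proof}

Since $C\to\tilde C$ is ramified, pull-back embeds $J(\tilde C)$ in $J(C)$. The kernel of the polarization induced on $P$ is \cite[Ch. 12]{BL}
\begin{equation}\label{kernel}
P\cap J(\tilde C)=J(\tilde C)[2].
\end{equation}

\begin{lem}\label{noprincipal}
Suppose that $p\mid n$, $m\ge2$ and $\End^0(P)=\Q[\delta]$. Then no power of $P$ has a principal polarization.
\end{lem}

\begin{proof}
The ring $\Z_2[\delta]$ is a product of discrete valuation rings with uniformizer $2$. Choose a factor $\Lambda$ in which $\delta$ has order $p$. Let $L\subset L'$ be the $\Lambda$-components of the $2$-adic Tate modules of $P$ and of its dual, the inclusion being given by the induced polarization. They have rank $m$.

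Let us count the $\delta_2$-invariant forms of Subsection \ref{diff} with eigenvalue $\zeta_p^{-1}$ or $\zeta_p$. They correspond to the odd $k$ with $0<k<n$ and $k\ne n/p$, so there are $m-1$ of them. By \eqref{kernel}, $L'/L\cong(\Lambda/2\Lambda)^{m-1}$. In particular, $L'$ is not a scalar multiple of $L$.

A principal polarization on $P^r$ would give an element of $\GL_r(\Lambda[1/2])$ that maps $L^r$ onto $(L')^r$. Both lattices are stable under $\GL_r(\Lambda)$, so by the theory of elementary divisors we may take this element to be diagonal. Then $L'$ is a scalar multiple of $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)(b)]
Suppose that $P^r$ is isomorphic to a product of jacobians. By (i)(a) and Lemma \ref{noprincipal}, $p\nmid n$. Also by (i)(a), all endomorphisms of $P^r$ are defined over $K$ and commute with $\delta$. So each factor $J=J(D)$ is a $\delta$-stable abelian subvariety defined over $K$. Its canonical polarization is defined over $K$ too, since it differs from any $K$-polarization by an element of $\End^0(J)$. It is preserved by $\delta$, as in the proof of Theorem \ref{free}(ii).

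Choose a factor in which $A_p$ occurs up to isogeny, say $t\ge1$ times. By Torelli's theorem, $D$ has a model over $K$ whose jacobian is the twist of $J$ by a quadratic or trivial character $\eta$. The automorphism $\tau$ of $D$ that induces $\delta$ is unique, and hence defined over $K$. Put $D'=D/\langle\tau^p\rangle$. Then $J(D')$ is isogenous over $K$, equivariantly, to the twist of $A_p^t$ by $\eta$. So Lemma \ref{types} applies to $D'$, and its case (2) does not occur.

The composition factors of the reduction modulo $\lambda$ of a Galois-stable lattice do not depend on the lattice. By Lemma \ref{torsion}, $J(D')^\tau$ therefore has the same composition factors as $(V_f^-\otimes\eta)^t$. Let $\BB$ be the set of fixed points of $\tau$ on $D'$. Since $\zeta_p\in K$, the Galois action on $\BB$ preserves the exponents. So the description of $J(D')^\tau$ in Subsection \ref{exp} shows that $\BB$ satisfies the hypothesis of Lemma \ref{perm}.

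Hence $\nu(f)=m+1$, and at least $m+1$ exponents are equal. This excludes case (3) of Lemma \ref{types}. In cases (1) and (4), $p$ divides $m(4m+3)$.
\end{proof}

To settle the remaining case for $P$ itself, we show that a jacobian polarization has to be the canonical one.

\begin{prop}\label{det}
Suppose that $q=p\nmid n$, $m\ge3$ is odd and $\End(P)=\Z[\delta]$. If $P\cong J(D)$, then $(P,\Xi)$ is isomorphic to the polarized jacobian of $D$.
\end{prop}

\begin{proof}
Put $\zeta=\zeta_p$ and $\Oc=\Z[\zeta]=\End(P)$, and identify $J(D)$ with $P$. The canonical polarization of $J(D)$ is $\Xi\circ\epsilon$, where $\epsilon$ is a totally positive unit of the real subfield. It is $\delta$-invariant, so Lemma \ref{types} applies to $D$ with $t=1$.

Consider a polarized abelian variety $Y$ with Riemann form $\langle\,,\rangle$, and with an automorphism $\delta$ that preserves this form and satisfies $\Phi_p(\delta)=0$. The $\Oc$-module $H_1(Y,\Z)$ carries the hermitian form
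$$h_Y(v,v')=(\zeta-\zeta^{-1})^{-1}\sum_{i=0}^{p-1}\langle v,\delta^iv'\rangle\zeta^i .$$
Let $\det(Y)$ be the isometry class of its top exterior power. Such classes of invertible $\Oc$-modules, with nonzero $\Q(\zeta)$-valued hermitian forms, form a group under tensor product. We write $\det(P)$ for the class attached to $\Xi$, and $\det(D)$ for the class attached to the polarized jacobian of a curve $D$.

By \eqref{kernel}, the injection $H_1(P,\Z)\oplus H_1(\tilde C,\Z)\to H_1(C,\Z)$ has cokernel $(\Oc/2\Oc)^m$. It pulls $h_C$ back to the orthogonal sum of $2h_P$ and $2h_{\tilde C}$. Its top exterior power, divided by $2^m$, is thus an isometry, and
\begin{equation}\label{det1}
\det(C)=\det(\tilde C)\det(P).
\end{equation}
We claim that also
\begin{equation}\label{det2}
\det(C)=\det(\tilde C)\det(D).
\end{equation}

For a cyclic cover of $\P^1$ of degree $p$, the class $\det$ depends only on the exponents. Indeed, an orientation-preserving homeomorphism of spheres that matches the branch points and their exponents lifts to the covers. Two covers have an equivariant connected sum at any two fixed points with opposite exponents. This operation deletes the two exponents and multiplies the classes $\det$. Recall that $C$ has exponents $(1^n,-n)$, and that $\tilde C$ has exponents \eqref{tildeC}.

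In case (3) of Lemma \ref{types}, take the connected sum of $\tilde C$ and $D$ at the exponents $\pm1/2$. In case (4), take it at $\pm1/4$. In both cases the result has the exponents of $C$, which proves \eqref{det2}.

In case (1), let $D_c$ be a cover with exponents $(1^m,c,-c)$. The exponents $(1^{2m},c,-c)$ arise from a connected sum of $D_c$ with $D_c$, and also from a connected sum of $D_c$ with $D_1$. Hence $\det(D_c)=\det(D_1)$ for all $c$, and $\det(C)=\det(D_1)^2$. Since both $\tilde C$ and $D$ are of the form $D_c$, we again get \eqref{det2}.

By \eqref{det1} and \eqref{det2}, $\det(D)=\det(P)$. Since $h_D=\epsilon h_P$, this means that $\epsilon^m=\omega\bar\omega$ for a unit $\omega\in\Oc$. As $m$ is odd, $\epsilon=\omega'\bar\omega'$ with $\omega'=\omega\epsilon^{(1-m)/2}$. The automorphism $\omega'$ of $P$ pulls $\Xi$ back to $\Xi\circ\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)(a)]
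Suppose that $P$ is isomorphic to a jacobian. By (i)(b), $m+1=\nu(f)$ is even, and by Lemma \ref{noprincipal}, $p\nmid n$. By Proposition \ref{det}, $(P,\Xi)$ is a polarized jacobian. Theorem \ref{free}(i) shows that either $(p,m)=(5,3)$ or $\dim(P)\le3$. The latter means that $(p,m)=(3,3)$.

Conversely, if $(p,m)=(3,3)$, then $(P,\Xi)$ is a simple principally polarized threefold, hence a jacobian \cite[Sect. 11.8]{BL}. If $(p,m)=(5,3)$, use Theorem \ref{free}(i) and the simplicity of $P$.
\end{proof}

\section{Galois images and Hodge groups}\label{hodge}

In this section we prove Theorem \ref{main}(ii)(b), and we keep its assumptions. Put $\ba=\ba_p$. By Lemma \ref{mult} and \eqref{near}, we are in one of two cases:
\begin{itemize}
\item[(I)] $e_p\le2$, and $e_p=1$ if $m=4$;
\item[(II)] $p\mid m$, $m\ge5$, $N\supset E_m^0$, and $\ba(j)=jm/p$ for $0<j<p$.
\end{itemize}
The pair $(p,m)=(3,3)$ belongs to (I).

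\begin{sect}\label{HT}
{\bf Hodge--Tate operators}. Until the last proof of this section, $K$ is a number field. Fix an embedding $K\subset\C_p$ and write
$$T_p(P)\otimes_{\Z_p}\C_p=\bigoplus_{j\in\F_p^*}W_j,$$
where $\delta$ acts on $W_j$ by $\zeta_p^{-j}$. Each $W_j$ is a module $W$ as in Subsection \ref{tate}.

Let $\g$ be the Lie algebra of $\Gamma$ tensored with $\C_p$, and let $\g'=[\g,\g]$. By Faltings' theorems \cite{Faltings} and Theorem \ref{main}(i)(a), $\g$ is reductive and the $W_j$ are irreducible $\g'$-modules. The polarization identifies the $\g'$-module $W_{-j}$ with the dual of $W_j$.

By Sen's theorem \cite{Sen}, $\g$ contains the projector onto the weight one part of the Hodge--Tate decomposition. Its rank on $W_j$ is $\ba(j)$. The group $\Aut(\C_p/\Q_p)$ preserves $\g$ and permutes the $W_j$ transitively. So for every $s\in\F_p^*$ the algebra $\g$ contains a projector $\theta_s$ whose rank on each $W_j$ is $\ba(sj)$.
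\end{sect}

\begin{lem}\label{sl}
The image $\s$ of $\g'$ in $\End(W)$, where $W=W_j$, is $\mathfrak{sl}(W)$.
\end{lem}

\begin{proof}
Write $\s=\s_1\oplus\dots\oplus\s_l$ with simple $\s_i$, and correspondingly $W=U_1\otimes\dots\otimes U_l$. A projector in $\s+\C_p$ lies in $\s_i+\C_p$ for some $i$, since otherwise it would have at least three eigenvalues.

The group $H$ permutes the $\s_i$, and the members of one orbit generate an $H$-stable matrix algebra. Suppose that there is more than one orbit. By Lemma \ref{subalg}, $m$ is a power of $4$ and each of these algebras has size $\sqrt m$. The rank of each $\theta_s$ on $W$ is then divisible by $\sqrt m$. So $\sqrt m\mid e_p$ and $p\nmid m$, which contradicts (I). Hence all pairs $(\s_i,U_i)$ are isomorphic. If $k=\dim(U_1)$, then $k^{l-1}\mid e_p$.

By Lemma \ref{mult}(ii), $\s_1$ contains a semisimple element with exactly two eigenvalues on $U_1$. The classification of such representations (\cite[1.3.9]{DeligneS}, \cite{SerreHT}, \cite[Sect. 4]{Pink}) leaves the following possibilities.
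\begin{itemize}
\item[(A)] $\s_1=\mathfrak{sl}(U_1)$ and $k\ge3$.
\item[(B)] $\s_1=\mathfrak{sl}_c$ with $c\ge5$, and $U_1$ is the $e$th exterior power of the standard module, where $2\le e\le c-2$. For every such element the two multiplicities are $ke/c$ and $k(c-e)/c$.
\item[(C)] For every such element the two multiplicities are equal.
\end{itemize}
In case (C), all values of $\ba$ lie in $\{0,m/2,m\}$. This contradicts both (I) and (II).

Assume (I). Then $l=1$. In case (B),
$$2\ge e_p\ge\binom{c}{e}\frac{\gcd(e,c)}{c}\ge\frac{c-1}{2}.$$
So $c=5$, $m=10$, and all values of $\ba$ lie in $\{0,4,6,10\}$. This contradicts Lemma \ref{mult}(iv).

Assume (II). Since $m\ge5$, the characters $\chi_i\chi_{i'}$ ($i<i'$) are distinct and nontrivial on $E_m^0$. The algebra $\s$ is normalized by $E_m^0$ and is not diagonal. So it contains a nonzero combination of two matrix units $e_{ii'}$ and $e_{i'i}$, which has rank at most $2$. The elements of $\s$ of rank at most $2$ form a closed cone, invariant under the adjoint group. By Borel's fixed point theorem, this cone contains a highest root vector of some $\s_i$. The rank of such a vector on $W$ is $k^{l-1}$ in case (A), and $k^{l-1}\binom{c-2}{e-1}\ge3$ in case (B). So we are in case (A) with $l=1$.
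\end{proof}

\begin{lem}\label{goursat}
We have $\g'=\bigoplus_{j=1}^{(p-1)/2}\mathfrak{sl}(W_j)$.
\end{lem}

\begin{proof}
Suppose not. By Lemma \ref{sl} and Goursat's lemma, the $\g'$-modules $W_j$ and $W_{sj}$ are isomorphic for some $j$ and some $s\ne\pm1$. Compare the traceless parts of the projectors of Subsection \ref{HT} on these two modules. We find that for every $i$, either $\ba(i)=\ba(si)$, or both numbers lie in $\{0,m\}$.

Put $\rho=2p/n<p/3$. The set of $i$ with $0<i<p$ and $\ba(i)=0$ is
$$I=\{i\text{ odd}\mid 0<i<\rho\}\cup\{i\text{ even}\mid 0<i<\rho/2\}.$$
If $I$ is empty, then $\ba$ is invariant under $s$, contrary to Lemma \ref{mult}(i). So $1\in I$, and the image of $I\cup(-I)$ in $\F_p$ is stable under multiplication by $s$. After a change of sign we may assume that $s\in I$ and $s>1$.

If $2\notin I$, then $I=\{1,3\}$ and $s=3$. So $9\equiv\pm1$ or $\pm3\bmod p$, and $p\le5$. But $3\in I$ forces $p>3n/2$, a contradiction.

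Let $2\in I$. For $i\in I$ the integer $is$ is not in the interval $[\rho,p-\rho]$. Since $2s<2\rho<p-\rho$, we get $2s<\rho$. The progression $s,3s,5s,\dots$ thus has steps shorter than this interval. Hence $is<\rho$ for all odd $i\in I$. The largest such $i$ is at least $3$ and satisfies $is\ge2i>i+2\ge\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)(b)]
Let $\mathrm U$ be the centralizer of $\delta$ in $\mathrm{Sp}(H_1(P,\Q))$, and let $\mathrm{GU}=\mathbb G_m\cdot\mathrm U$. By Deligne's theorem \cite{DeligneH}, the Lie algebra of the $\ell$-adic Galois image lies in that of the Mumford--Tate group, tensored with $\Q_\ell$. The Mumford--Tate group in turn lies in $\mathrm{GU}$.

First let $K$ be a number field. By Lemma \ref{goursat}, $\g$ contains the derived algebra of $\mathrm{Lie}(\mathrm{GU})\otimes\C_p$, which has codimension $(p+1)/2$. The traces of $\theta_s$ on the $W_j$ give the function $j\mapsto\ba(sj)$. By Lemma \ref{mult}(i), $\ba$ has nonzero Fourier coefficients at all odd characters of $\F_p^*$, and the same clearly holds at the trivial character. So its translates span a space of dimension at least $(p+1)/2$. Therefore $\g=\mathrm{Lie}(\mathrm{GU})\otimes\C_p$.

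It follows that the Mumford--Tate group is $\mathrm{GU}$, and that the Mumford--Tate conjecture holds for $\ell=p$. By \cite[Th. 4.3]{LP} it then holds for all $\ell$.

In general we may replace $K$ by a finitely generated subfield over which $f$ has the same Galois group. By Hilbert's irreducibility theorem, $f$ has a specialization over a number field containing $\zeta_p$, again with the same Galois group. The $\ell$-adic Galois image of the specialized prymian embeds in that of $P$. So the latter has dimension at least $\dim(\mathrm{GU})$, and the inclusions of the first paragraph are equalities.

Finally, $\mathrm U$ becomes a product of general linear groups over an algebraically closed field, each acting through its standard module and the dual. So its invariants in the cohomology of $P^r$ are generated in degree $2$ \cite[Th. 0]{Ribet}. This gives the assertions about Hodge and Tate classes.
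\end{proof}

\section{Appendix: explicit polynomials and counterexamples}\label{appen}

The first lemma removes the restrictions on $p$ and $m$ from the example treated in \cite[Sect. 4]{ZarhinPrym}, as far as our theorems are concerned.

\begin{lem}\label{trinomial}
Let $m\ge5$ and $u(x)=x^m-x-1$. Over every abelian extension of $\Q$, the group $\Gal(u)$ contains the alternating group, and $\Gal(f)$ contains $E_m^0$.
\end{lem}

\begin{proof}
Over $\Q$ we have $\Gal(u)=\ST_m$ \cite{Osada}. Let us show that $\nu(f)>1$ over $\Q$. The discriminant of $u$ is odd. So the $\alpha_i$ are units in the ring of integers $\Lambda$ of an unramified extension of $\Q_2$. Let $\sigma$ be its Frobenius automorphism. The homomorphism
$$\Lambda^*\to(1+2\Lambda)/(1+4\Lambda),\qquad \alpha\mapsto\sigma(\alpha)/\alpha^2,$$
kills squares. If $\nu(f)=1$, it takes the same value $c$ on all the $\alpha_i$. This value is fixed by $\sigma$, so $c=\pm1$. Then the $\alpha_i^2$ are congruent modulo $4$ to a permutation of the $c\alpha_i$, and
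$$u(x)u(-x)\equiv\pm u(cx^2)\bmod4.$$
The right side involves only $x^{2m}$, $x^2$ and $1$. The left side contains the term $-2x^m$ if $m$ is even, and the term $2x^{m+1}$ if $m$ is odd. This is a contradiction.

So $\Gal(f)$ contains a sign change that treats two indices $i,j$ differently. Its commutator with an element over the transposition $(i\,j)$ changes exactly the signs at $i$ and $j$. The conjugates of this commutator generate $E_m^0$. Hence the commutator subgroup of $\Gal(f)$ contains $E_m^0$, and it maps onto the alternating group. The Galois group over an abelian extension contains this subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
In both cases $\Gal(u)$ is primitive and not cyclic, and $\Gal(f)\supset E_m^0$. So $\nu(f)$ is a power of $2$ that is at least $2^{m-2}$. Since $m\ge4$, it differs from $1$ and from $m+1$. Now apply Theorem \ref{main}.
\end{proof}

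In the following examples $q=p$. They justify Remark \ref{sharp}.

\begin{ex}
Let $f(x)=x\,v(x^4)$. The square of the automorphism $(x,y)\mapsto(\mathbf{i}x,\mathbf{i}^py)$ is $\delta_2$. So $\End(P)$ contains a square root of $-1$ and differs from $\Z[\delta]$. For $v(x)=x-2$ and $K=\Q(\zeta_p)$ we have $m=2$, and $\Gal(f)$ is the group of all signed permutations. For generic $v$ of degree at least $2$, the group $\Gal(u)$ is transitive and not cyclic, and $\nu(f)>1$.
\end{ex}

\begin{ex}
Choose an odd $k$ such that $2k+1=pe$ for an integer $e$, and an even $m>k$ prime to $k$, with $m\ge4$. Let $s,t\in\C$ be algebraically independent, let $K=\bar\Q(s,t)$, and put
$$w(x)=x^m+sx^k+t,\qquad f(x)=x\,w(x)\,w(-x).$$
Then $\Gal(u)=\Gal(w)=\ST_m$ \cite{Cohen} and $\nu(f)=1$. The functions $\xi=y/x^e$ and $\xi'=(x^m+t)/x^k$ on $C$ satisfy $(\xi')^2=\xi^p+s^2$. The involution $\delta_2$ fixes $\xi$ and changes the sign of $\xi'$. So the jacobian of this hyperelliptic curve, of dimension $(p-1)/2$, is an isogeny factor of $P$. Hence $P$ is not simple.
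\end{ex}

\begin{ex}
Let $(p,m)=(3,5)$. Then $\ba_3(1)=1$, and the Hodge structure of $P$ is determined by the line spanned by the class of $x\,dx/y$. In the coordinate $z=x^2$ this is a hypergeometric form with weights $1/3$ (five times) and $1/6$ (twice). By \cite[Prop. 3.9]{DM}, as $f$ varies this line fills an open subset of $\P^4(\C)$. So for some $f$ it is defined over $\Q(\zeta_3)$. Then $P$ is isogenous to a power of an elliptic curve with complex multiplication. By \cite{Schoen}, it is isomorphic to a product of elliptic curves.
\end{ex}

\begin{ex}
We construct $f$ satisfying (H), with $(p,m)=(3,7)$, such that $P$ is isogenous to a jacobian. The tool is a relation between permutation characters, as in \cite{KaniRosen}.

Let $\mathcal G$ be the affine group of $\F_2^3$. Let $g_1$ and $g_2$ be the transvections $x_1\mapsto x_1+x_2$ and $x_2\mapsto x_1+x_2$. Let $g_3$ interchange $x_1$ and $x_3$, and let $g_4$ be the composition of $g_3$ with translation by $(1,0,1)$. The first three elements generate $\GL_3(\F_2)$, so the four generate $\mathcal G$. Put $g_\infty=(g_1g_2g_3g_4)^{-1}$. The cycle lengths are as follows.
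$$\begin{array}{l|c|c}
 & g_1,\dots,g_4 & g_\infty\\ \hline
8\text{ points} & 2^2\,1^4 & 6,2\\
14\text{ planes} & 2^4\,1^6 & 6,3,3,2\\
7\text{ pairs of parallel planes} & 2^2\,1^3 & 3,3,1
\end{array}$$

Take a $\mathcal G$-cover of the $v$-line over $\bar\Q$ with these branch cycles, $g_\infty$ lying over $v=\infty$. By the Hurwitz formula, its quotients of degrees $8$, $14$ and $7$ have genus $0$. The second is a double cover of the third, branched at the simple pole of $v$ and at one of its triple poles. So in suitable coordinates this double cover is $z=x^2$, and
$$v=\frac{u_0(z)}{z(z-1)^3},\qquad\deg(u_0)=7.$$

Let $s\in\C$ be transcendental, let $K=\bar\Q(s)$, and put $u(z)=u_0(z)-sz(z-1)^3$. Then $\Gal(f)=\mathcal G$, the group $\Gal(u)=\GL_3(\F_2)$ is doubly transitive, and $\nu(f)=8$. By Theorem \ref{main}, no power of $P$ is isomorphic to a product of jacobians.

Now pull the $\mathcal G$-cover back along $w^3=v-s$. It stays connected, since $\mathcal G$ is perfect. The substitution $y=x(x^2-1)w$ shows that its quotients of degrees $14$ and $7$ are $C$ and $\tilde C$. Let $D$ be its quotient of degree $8$. The three permutation characters satisfy $\pi_{14}+1=\pi_7+\pi_8$. By \cite{KaniRosen}, $J(C)$ is isogenous to $J(\tilde C)\times J(D)$. Hence $P$ is isogenous to $J(D)$.
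\end{ex}

\end{document}
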